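\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Products of Binomials and the Davenport Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
  Let $G$ be a finite abelian group and $K$ a splitting field for $G$. The
  character method bounds the Davenport constant of $G$ by an invariant
  $\dd(G,K)$, which measures when a product of binomials can be made to
  vanish in $K[G]$. Gao and Li conjectured that the method loses nothing.
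  We disprove this for the groups $C_n^r$: for each $r\geq3$ the loss is
  a factor that tends to infinity with $n$. We find $\dd(C_n^r,K)$
  asymptotically when $r/\log n\to\infty$, and up to an absolute constant
  when $n$ is prime and $r\geq3$. In both cases the logarithm in the bound
  of van Emde Boas and Kruyswijk cannot be removed from $\dd(G,K)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Theorem}

Let $G$ be a finite abelian group of exponent $n$, written additively. Let
$K$ be a splitting field for $G$, that is, a field with $n$ distinct
$n$-th roots of unity. A sequence $g_1,\dots,g_m$ in $G$ is
\emph{zero-sum free} if no nonempty subsequence has sum zero. The greatest
length of such a sequence is denoted $\dd(G)$, and $\dd(G)+1$ is the
\emph{Davenport constant} of $G$. We write $C_n$ for the cyclic group of
order $n$ and $\log$ for the natural logarithm.

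The group algebra $K[G]$ has basis $\{X^g:g\in G\}$. Consider the products
\begin{equation}\label{eq:product}
  (X^{g_1}-a_1)(X^{g_2}-a_2)\cdots(X^{g_m}-a_m),
  \qquad a_1,\dots,a_m\in K^\times .
\end{equation}
Let $\dd(G,K)$ be the greatest length of a sequence $g_1,\dots,g_m$ for
which none of these products is zero. For a zero-sum free sequence the
coefficient of $X^0$ in \eqref{eq:product} is $\pm a_1\cdots a_m$. This
gives the first of the inequalities
\begin{equation}\label{eq:classical}
  \dd(G)\leq\dd(G,K)\leq n-1+n\log(|G|/n).
\end{equation}
The second comes from an argument of van Emde Boas and Kruyswijk
\cite{vebk} (see \cite[Section~5.5]{ghk}). For $G=C_n^r$ with $r$ fixed,
the left side is asymptotic to $rn$ and the right side to $(r-1)n\log n$.
We ask where $\dd(G,K)$ lies between the two. Put
\[
  \lambda_n=1\Big/\log\frac{n}{n-1},\qquad\text{so that}\qquad
  \sqrt{n(n-1)}<\lambda_n<n-\tfrac12 .
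\]

\begin{theorem}\label{thm:main}
  Let $n\geq2$ and $r\geq3$, and let $K$ be a splitting field for $C_n^r$.
  \begin{enumerate}
  \item[(a)] If $n$ exceeds a certain absolute constant, then
    \[
      \dd(C_n^r,K)\geq\tfrac1{100}\,rn\log\log n .
    \]
  \item[(b)] Define $\theta$ by $\dd(C_n^r,K)=(r-\theta)\lambda_n\log n$.
    Then
    \[
      0\leq\theta\leq5+\log_2(rn\log^2n).
    \]
  \item[(c)] If $n$ is prime, then $\theta\leq2+\log(r\log n)/\log n$.
  \end{enumerate}
\end{theorem}

The bound on $\dd(G)$ in \eqref{eq:classical} was also obtained by
Meshulam \cite{meshulam}, and it is an ingredient in the proof by Alford,
Granville and Pomerance that there are infinitely many Carmichael numbers
\cite{agp}. The invariant $\dd(G,K)$ was studied by Gao, Geroldinger and
Halter-Koch \cite{gghk}. In \cite{gao-li}, Gao and Li conjectured that
\begin{equation}\label{eq:conj}
  \dd(G)=\dd(G,K)
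\end{equation}
for every $G$. In \cite{smertnig}, Smertnig proved \eqref{eq:conj} for
$C_p\oplus C_{pk}$ when $p\leq3$, and disproved it for these groups when
$p\geq5$ is prime and $k\geq2$. His counterexamples do not include any
group $C_n^r$. For these groups, which are the central case of the
Davenport problem, both \eqref{eq:conj} and the order of magnitude of
$\dd(G,K)$ have to our knowledge remained open.

Theorem~\ref{thm:main} shows that \eqref{eq:conj} fails for $C_n^r$ by an
unbounded factor. Thus no estimate for $\dd(G,K)$ can yield even
$\dd(C_n^3)=O(n)$. The theorem does not give the order of magnitude in
every case. When $r$ is bounded and $n$ is composite, it leaves a gap
between $\log\log n$ and $\log n$. In rank two we show only that
\eqref{eq:conj} fails when $|G|$ has no small prime factor.

Most of the work is in part (a). Its proof combines the counting of small
``fingerprints'', familiar from the container method \cite{kw,bms,st},
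with the use of the three lines theorem in population recovery
\cite{dos,psw}, and with the identity behind Chen's method of Poisson
approximation \cite{chen}. Part (b) adapts a standard construction of
covering codes (see Cohen and Frankl \cite{cohen-frankl}). Part (c) is
deduced from a bound for Kakeya sets due to Kopparty, Lev, Saraf and Sudan
\cite{klss}. The idea of applying such bounds to covering problems is that
of Ordentlich, Regev and Weiss \cite{orw}.

In Section~\ref{sec:ex} we restate the problem in terms of coverings and
work an example. Section~\ref{sec:cor} draws the consequences of
Theorem~\ref{thm:main} for \eqref{eq:conj}, and Section~\ref{sec:two}
treats groups of rank two. Part (a) of the theorem is proved in
Section~\ref{sec:proofa}, and parts (b) and (c) in
Section~\ref{sec:proofbc}.

\section{An Example}\label{sec:ex}

We first recall the description of $\dd(G,K)$ by characters. Call a
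sequence $g_1,\dots,g_m$ in $G$ \emph{covering} if there are
$a_1,\dots,a_m\in K^\times$ such that every character
$\chi:G\to K^\times$ satisfies $\chi(g_i)=a_i$ for some $i$. Nothing
changes if the $a_i$ are required to be $n$-th roots of unity. A sequence
with a covering subsequence is itself covering.

\begin{proposition}[see {\cite{ghk,smertnig}}]\label{prop:cover}
  The number $\dd(G,K)$ is the greatest length of a sequence in $G$ that
  is not covering. If $G=G_1\oplus G_2$, then
  \begin{equation}\label{eq:sum}
    \dd(G,K)\geq\dd(G_1,K)+\dd(G_2,K).
  \end{equation}
\end{proposition}

\begin{proof}
  The characters identify $K[G]$ with a product of copies of $K$, and
  $\chi$ sends \eqref{eq:product} to $\prod_i(\chi(g_i)-a_i)$. This proves
  the first claim. The restrictions of a character to $G_1$ and $G_2$ can
  be chosen independently. Hence the concatenation of non-covering
  sequences in $G_1$ and $G_2$ is not covering.
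\end{proof}

Let $R=\Z/n\Z$, and identify $R$ with the group of $n$-th roots of unity
in $K$. A sequence $g_1,\dots,g_m$ in $C_n^r=R^r$ is then covering exactly
when there are $b_1,\dots,b_m\in R$ with
\begin{equation}\label{eq:planes}
  R^r=\bigcup_{i=1}^m\{x\in R^r:g_i\cdot x=b_i\}.
\end{equation}

Olson \cite{olson} proved that $\dd(G)=\sum_i(n_i-1)$ when
$G=\bigoplus_iC_{n_i}$ is a $p$-group. So $\dd$ is additive on direct sums
of $p$-groups, and \eqref{eq:sum} has the following consequence.

\begin{lemma}\label{lem:summand}
  If \eqref{eq:conj} fails for a direct summand of a $p$-group $G$, then
  it fails for $G$.
\end{lemma}

\begin{example}\label{ex:k4}
  Let $G=C_2^3\oplus C_n$, where $n\geq4$ is a power of two, so that
  $\dd(G)=n+2$. Regard $C_2^3$ as the space of vectors of even weight in
  $\F_2^4$. Its six vectors $v_e$ of weight two are indexed by the edges
  $e$ of the complete graph on four vertices. Let $g$ generate $C_n$, and
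  take the sequence consisting of $n-3$ copies of $g$ and the six elements
  $v_e+g$.

  A character of $G$ is a pair $(\psi,t)$, where $\psi$ is a character of
  $C_2^3$ and $t$ is the value on $g$. Assign a constant to each term of
  the sequence, and let $a_e$ be the one assigned to $v_e+g$. At least
  three values of $t$ are assigned to no copy of $g$. Among them there are
  $t$ and $t'$ with $t'\neq\pm t$.

  The sets of edges $\{e:a_e=\pm t\}$ and $\{e:a_e=\pm t'\}$ are disjoint.
  The graph has no two edge-disjoint cycles, so one of the sets, say the
  first, is a forest. The corresponding vectors are linearly independent,
  and we can choose $\psi$ with $\psi(v_e)t\neq a_e$ for all of them. For
  the other edges this inequality is automatic. So the sequence is not
  covering, and
  \[
    \dd(G,K)\geq n+3>\dd(G).
  \]
\end{example}

\section{Comparison with the Davenport Constant}\label{sec:cor}

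Throughout this section $K$ is a splitting field for the group under
discussion. Girard \cite{girard} proved that $\dd(C_n^r)\sim rn$ when $r$
is fixed and $n\to\infty$. Together with Theorem~\ref{thm:main}(a) this
gives our first corollary.

\begin{corollary}
  For each $r\geq3$, the ratio $\dd(C_n^r,K)/\dd(C_n^r)$ tends to infinity
  with $n$.
\end{corollary}

Next we compare $\dd(G,K)$ with the upper bound in \eqref{eq:classical}.

\begin{corollary}\label{cor:asymp}
  Let $G=C_n^r$. If $r/\log n\to\infty$, or if $n$ ranges over primes and
  $r\to\infty$, then
  \[
    \dd(G,K)\sim\lambda_n\log|G| .
  \]
  There is an absolute constant $c>0$ such that, for all primes $p$ and
  all $r\geq3$,
  \[
    c\,rp\log p\leq\dd(C_p^r,K)\leq rp\log p .
  \]
\end{corollary}

\begin{proof}
  In both limits $\theta/r\to0$, by parts (b) and (c) of the theorem. The
  upper bound in the second claim follows from $\theta\geq0$. Part (c)
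  gives $\dd(C_p^3,K)\geq(1-o(1))p\log p$ as $p\to\infty$, and with
  \eqref{eq:sum} this yields the lower bound for large $p$. For the
  remaining primes use $\dd(C_p^r,K)\geq r(p-1)$.
\end{proof}

\begin{corollary}\label{cor:finite}
  Equality \eqref{eq:conj} holds for only finitely many of the groups
  $C_q^r$ with $r\geq3$ and $q\geq3$ a prime power. For each prime power
  $q\geq3$, it holds for only finitely many groups of exponent $q$.
\end{corollary}

\begin{proof}
  We have $\dd(C_q^r)=r(q-1)$, so Theorem~\ref{thm:main}(a) excludes all
  large $q$. For fixed $q\geq3$ we have $\lambda_q\log q>q-1$, so
  Corollary~\ref{cor:asymp} excludes all large $r$.

  A large group of exponent $q$ has a summand $C_{q'}^r$ with $q'>1$
  dividing $q$ and $r$ large. If $q'\geq3$, the first claim applies to this
  summand. If $q'=2$, the group has a summand $C_2^3\oplus C_q$, to which
  Example~\ref{ex:k4} applies. Lemma~\ref{lem:summand} finishes the proof.
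\end{proof}

The exponent two has to be left out. Indeed $\lambda_2\log2=1$, so the
inequality $\theta\geq0$ says that $\dd(C_2^r,K)\leq r=\dd(C_2^r)$.

\section{Groups of Rank Two}\label{sec:two}

If $n'$ divides $n$ then $\dd(C_{n'}\oplus C_n)=n'+n-2$ \cite{olson}. We
show that \eqref{eq:conj} fails for all of these groups whose order has no
small prime factor, including those with $n'=n$.

\begin{theorem}\label{thm:two}
  There is a positive integer $Q$ with the following property. If $n$ is
  prime to $Q$, $n'>1$ divides $n$, and $K$ is a splitting field for
  $C_n$, then
  \[
    \dd(C_{n'}\oplus C_n,K)\geq n'+n-1 .
  \]
\end{theorem}

By Lemma~\ref{lem:summand}, a $p$-group with $p$ large satisfies
\eqref{eq:conj} only if it is cyclic. In view of
Corollary~\ref{cor:finite}, only finitely many non-cyclic elementary
abelian groups of odd order satisfy \eqref{eq:conj}.

The proof rests on the fact that five lines with generic slopes cannot
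cover a three by three grid. To a map $\pi:\{1,2,3\}^2\to\{1,\dots,5\}$
we attach the linear system
\begin{equation}\label{eq:grid}
  c_i(x_j-x_{j'})+(y_k-y_{k'})=0
  \quad\text{whenever}\quad\pi(j,k)=\pi(j',k')=i,
\end{equation}
in the unknowns $x_1,x_2,x_3,y_1,y_2,y_3$. Call a solution \emph{proper}
if the $x_j$ are distinct and the $y_k$ are distinct.

\begin{lemma}\label{lem:grid}
  If $c_1,\dots,c_5$ are indeterminates, then \eqref{eq:grid} has no
  proper solution in the field $F=\Q(c_1,\dots,c_5)$.
\end{lemma}

\begin{proof}
  Suppose that there is one. We may assume that $x_1=y_1=0$ and $x_2=1$.
  A fiber of $\pi$ meets each row and each column at most once, so it has
  at most three elements. If the fiber over $i$ has at least two, then
  $c_i$ lies in the field $F_0=\Q(x_3,y_2,y_3)$. By transcendence degree
  there are at most three such fibers.

  Since $2+2+2+1+1<9$, some fiber, say the first, has three elements. Then
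  $\{y_k\}$ is a translate of $\{-c_1x_j\}$, and so $F_0=\Q(x_3,c_1)$. Now
  at most two fibers have more than one element. Since $3+2+1+1+1<9$,
  another fiber, say the second, also has three. Hence $\{c_1x_j\}$ and
  $\{c_2x_j\}$ are translates of each other. Comparing their discriminants
  gives $c_1^6=c_2^6$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  By the lemma, the space of solutions of \eqref{eq:grid} over $F$ lies in
  the union of the six hyperplanes $x_j=x_{j'}$ and $y_k=y_{k'}$. As $F$
  is infinite, it lies in one of them. So there is a nonzero polynomial
  $\Delta_\pi\in\Z[c_1,\dots,c_5]$ whose product with one of the six
  differences is a $\Z[c_1,\dots,c_5]$-linear combination of the left sides
  in \eqref{eq:grid}. Choose integer values of the $c_i$ at which no
  $\Delta_\pi$ vanishes, and let $Q=2\prod_\pi|\Delta_\pi|$. If $n$ is
  prime to $Q$, then no system \eqref{eq:grid} has a proper solution in
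  $R=\Z/n\Z$.

  Let $e_1,e_2$ generate $C_{n'}$ and $C_n$, and note that $n'\geq3$. Take
  $n'-3$ copies of $e_1$, $n-3$ copies of $e_2$, and the five elements
  $c_ie_1+e_2$. A character is a pair $(x,y)\in R^2$ with $n'x=0$. Whatever
  constants are chosen, the copies of $e_1$ and $e_2$ leave a three by
  three grid of characters uncovered. If the last five elements covered
  the grid, we would have a proper solution of some system
  \eqref{eq:grid}. So this sequence of length $n'+n-1$ is not covering.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:proofa}

In this section $n$ is sufficiently large, and
\[
  m=\Big\lceil\frac{n\log\log n}{20}\Big\rceil,\qquad L=\frac mn,\qquad
  \eps=(\log n)^{-1/2},\qquad y=n^{0.1},\qquad
  \sigma=\sum_{k\mid n}\frac1k .
\]
We use the classical estimates $\sigma=O(\log\log n)$ and
$\tau(n)=n^{o(1)}$, where $\tau(n)$ is the number of divisors of $n$. For
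$w\in R^2$ and $b\in R$, put $g(w)=(1,w)\in R^3$ and
\[
  H(w,b)=\{x\in R^3:g(w)\cdot x=b\}.
\]
We call this set a \emph{plane} with \emph{slope} $w$. It has $n^2$
points. Since $\lfloor r/3\rfloor\geq r/5$, part (a) follows from
\eqref{eq:sum}, \eqref{eq:planes} and the next statement.

\begin{proposition}\label{prop:three}
  There are $w_1,\dots,w_m\in R^2$ such that no planes
  $H(w_1,b_1),\dots,H(w_m,b_m)$ cover $R^3$.
\end{proposition}

The slopes will be chosen at random. If the planes cover $R^3$, then the
number of planes through a point is far from Poisson, and this forces many
planes to be correlated with the rest. We show that the correlation can
still be detected from a sample of about $\eps m$ planes. The sample then
confines many other slopes to a small set, which does not happen for random
slopes.

We begin with some Fourier analysis. For $f:R^3\to\mathbb C$, let $\av f$
be the average of $f$, and $\av f_H$ its average on a plane $H$. The norms
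$\|f\|_1$ and $\|f\|_2$ are taken with respect to the uniform probability
measure. Write $e(j)=\exp(2\pi\sqrt{-1}\,j/n)$ and
$f(x)=\sum_\xi\hat f(\xi)e(\xi\cdot x)$. For $k\mid n$, let $f_k$ be the
part of this sum in which $\xi\in R^3$ has order $k$. Define
\[
  f^\flat=\sum_{k\mid n,\ k\leq y}f_k,\qquad f^\sharp=f-f^\flat,\qquad
  |f|_w=\max_{b\in R}\big|\av f_{H(w,b)}\big| .
\]
Since $\xi$ and $-\xi$ have the same order, $f^\flat$ is real when $f$ is
real, and $\av{f^\flat h}=\av{fh^\flat}$ for all $f$ and $h$. We have
\begin{equation}\label{eq:fourier}
  1_{H(w,b)}(x)=\frac1n\sum_{j\in R}e\big(j(g(w)\cdot x-b)\big),\qquad
  \av f_{H(w,b)}=\sum_{j\in R}\hat f(jg(w))\,e(jb).
\end{equation}
The order of $jg(w)$ is the additive order of $j$, and at most $k$
elements of $R$ have order $k$. It follows that
\begin{equation}\label{eq:trivial}
  |f^\flat|_w\leq y^2\|f\|_1 .
\end{equation}
On average over $w$ there is a much better estimate.

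\begin{lemma}\label{lem:average}
  Let $D$ be a set of divisors of $n$. Let $w$ be a random element of
  $R^2$ which, for every $k\in D$, lies in each residue class modulo $k$
  with probability at most $2/k^2$. Then
  \[
    \E\,\Big|\sum_{k\in D}f_k\Big|_w^2\leq
    2\,\|f\|_2^2\sum_{k\in D}\frac1k .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:fourier} and the Cauchy--Schwarz inequality,
  $|f_k|_w^2\leq k\sum_j|\hat f(jg(w))|^2$, where $j$ runs over the
  elements of order $k$. If $\xi$ has order $k$, the equation $\xi=jg(w)$
  determines $j$, and determines $w$ modulo $k$. Hence
  $\E|f_k|_w^2\leq(2/k)\|f_k\|_2^2$. By Minkowski's inequality, the square
  root of the left side in the lemma is at most
  $\sum_{k\in D}(2/k)^{1/2}\|f_k\|_2$. Now apply the Cauchy--Schwarz
  inequality and $\sum_k\|f_k\|_2^2=\|f\|_2^2$.
\end{proof}

We will apply the lemma to level sets. If $N:R^3\to\{0,\dots,m\}$ has
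$\av N\leq L$, and $\Omega\subset R^3$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:levels}
  \sum_{\nu=0}^m\|1_\Omega1_{N=\nu}\|_2\leq
  \av{N+1}^{1/2}\Big(\sum_{\nu=0}^m\frac1{\nu+1}\Big)^{1/2}
  \leq(\log n)^{0.6}.
\end{equation}

Let $\mathcal W$ be the family of all sets $\{x:N^\flat(x)\leq2L\}$, where
$N$ is the sum of the indicator functions of any $m$ planes. By
\eqref{eq:fourier}, $N_k$ is determined by how many of the planes have
$(w,b)$ in each of the $k^3$ classes modulo $k$. Therefore
\[
  |\mathcal W|\leq(m+1)^{y^4}\leq e^{\sqrt n}.
\]

A \emph{fingerprint} is a triple $(T,b,\Omega)$ in which
$T\subset\{1,\dots,m\}$ has at most $2\eps m$ elements, $b\in R^T$, and
$\Omega\in\mathcal W$. Given slopes $w_1,\dots,w_m$ and a fingerprint, put
$N_T=\sum_{j\in T}1_{H(w_j,b_j)}$. Say that $w\in R^2$ is
\emph{exceptional} for the fingerprint if
\[
  \sum_{\nu=0}^m\big|(1_\Omega1_{N_T=\nu})^\sharp\big|_w\geq n^{-0.02}.
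\]
For $i\neq j$, let $\gamma_{ij}$ be the largest divisor of $n$ modulo
which $w_i$ and $w_j$ are congruent. Any plane with slope $w_j$ contains at
most a fraction $\gamma_{ij}/n$ of any plane with slope $w_i$. Indeed, the
latter is parametrized by the last two coordinates, and the linear form
$w_j-w_i$ in these coordinates takes $n/\gamma_{ij}$ values equally often.

\begin{lemma}\label{lem:random}
  There are $w_1,\dots,w_m\in R^2$ with the following properties.
  \begin{enumerate}
  \item[(i)] For each $k\mid n$ with $k\leq y$, each residue class modulo
    $k$ contains $w_i$ for at most $2m/k^2$ indices $i$.
  \item[(ii)] $\sum_{i\neq j}\gamma_{ij}^2\leq n^{2.1}$.
  \item[(iii)] For each fingerprint $(T,b,\Omega)$, there are fewer than
    $200\eps m$ indices $i\notin T$ such that $w_i$ is exceptional.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose the $w_i$ independently and uniformly. We show that each property
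  fails with probability $o(1)$.

  In (i) there are at most $y^3$ classes to consider. Each count is
  binomial with mean $m/k^2\geq n^{0.8}$, so Chernoff's bound applies.

  For (ii), note that
  $\E\gamma_{ij}^2\leq\sum_{k\mid n}k^2\cdot k^{-2}=\tau(n)$. Since
  $m^2\tau(n)=o(n^{2.1})$, Markov's inequality applies.

  For (iii), fix a fingerprint and condition on the $w_j$ with $j\in T$.
  This determines the set of exceptional slopes. We have
  $2\sum_{k\mid n,\,k>y}1/k\leq2\tau(n)/y\leq n^{-0.09}$. So for uniform
  $w$, Lemma~\ref{lem:average} and \eqref{eq:levels} give
  \[
    \E\sum_\nu\big|(1_\Omega1_{N_T=\nu})^\sharp\big|_w
    \leq n^{-0.045}(\log n)^{0.6}\leq n^{-0.04}.
  \]
  Thus the $w_i$ with $i\notin T$ are exceptional independently, each with
  probability at most $n^{-0.02}$. The probability that $200\eps m$ or more
  of them are exceptional is at most $2^mn^{-4\eps m}$. There are at most
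  $2^mn^{2\eps m}e^{\sqrt n}$ fingerprints, so (iii) fails with probability
  at most
  \[
    4^me^{\sqrt n}n^{-2\eps m}=4^me^{\sqrt n}e^{-2m\sqrt{\log n}}=o(1).
    \qedhere
  \]
\end{proof}

The last lemma lets us pass from all of the planes to a sample. It is the
estimate used for population recovery in \cite{dos,psw}, and we include
the short proof.

\begin{lemma}\label{lem:lines}
  Let $A$ be a polynomial with $|A|\leq1$ on the closed unit disc, and let
  $0\leq s\leq1$. There is a complex number $\zeta$ with $|\zeta|\leq1$ and
  \[
    |A(1-\eps+\eps\zeta)|\geq|A(s)|^{1/\eps}.
  \]
\end{lemma}

\begin{proof}
  Let $\delta\leq1$ be the maximum of $|A|$ on the disc
  $|z-(1-\eps)|\leq\eps$. If $s\geq1-2\eps$, then $s$ lies in this disc and
  the claim is clear. Otherwise use the coordinate $u=(1+z)/(1-z)$. It
  turns the region between the two circles into the strip
  $0\leq\operatorname{Re}u\leq(1-\eps)/\eps$, and it sends $s$ to a real
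  point $u_0\geq1$ of the strip. Hadamard's three lines theorem gives
  $|A(s)|\leq\delta^{u_0\eps/(1-\eps)}\leq\delta^\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
  Take the slopes of Lemma~\ref{lem:random}. By (i), we may apply
  Lemma~\ref{lem:average} to $w_i$ with $i$ chosen uniformly. For every $f$
  this gives
  \begin{equation}\label{eq:low}
    \frac1m\sum_{i=1}^m|f^\flat|_{w_i}^2\leq2\sigma\|f\|_2^2 .
  \end{equation}
  Suppose that the planes $H_i=H(w_i,b_i)$ cover $R^3$. The function
  $N=\sum_i1_{H_i}$ is then at least $1$ everywhere, and $\av N=L$. Let
  \[
    \Omega=\{x:N^\flat(x)\leq2L\}\in\mathcal W .
  \]

  \emph{The set $\Omega$ is large.} Applying \eqref{eq:low} to
  $f=N^\flat$, we find
  \[
    \|N^\flat\|_2^2=\av{NN^\flat}=\frac1n\sum_i\av{N^\flat}_{H_i}
    \leq L\sqrt{2\sigma}\,\|N^\flat\|_2 .
  \]
  As $\av{N^\flat}=L$, it follows that
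  $\|2L-N^\flat\|_2=\|N^\flat\|_2\leq L\sqrt{2\sigma}$. Now
  \[
    L=\av{2L-N^\flat}\leq\av{1_\Omega(2L-N^\flat)}
    \leq\av{1_\Omega}^{1/2}L\sqrt{2\sigma},
  \]
  and so $\av{1_\Omega}\geq1/(2\sigma)$.

  \emph{Many planes are correlated with the rest.} Define polynomials with
  real coefficients by
  \[
    A_i(z)=\av{1_\Omega z^{N-1}}_{H_i}-\av{(1_\Omega z^N)^\flat}_{H_i}.
  \]
  For $0\leq s\leq1$ we have
  \[
    \frac1n\sum_iA_i(s)=\av{1_\Omega(Ns^{N-1}-N^\flat s^N)}
    \geq\av{1_\Omega(Ns^{N-1}-2Ls^N)}.
  \]
  Multiply by $e^{-2Ls}$ and integrate over $[0,1]$. Because $N\geq1$
  everywhere,
  \[
    \int_0^1(Ns^{N-1}-2Ls^N)e^{-2Ls}\,ds
    =\big[s^Ne^{-2Ls}\big]_0^1=e^{-2L}.
  \]
  Hence there is an $s\in[0,1]$, which we now fix, such that
  \[
    \frac1m\sum_iA_i(s)\geq\frac{e^{-2L}}{2\sigma L}
    \geq2(\log n)^{-0.11}.
  \]
  By \eqref{eq:low}, the root mean square of the numbers $A_i(s)$ is at
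  most $1+\sqrt{2\sigma}\leq(\log n)^{0.01}$. Let $\beta$ be the fraction
  of the indices $i$ with $A_i(s)\geq1/\log n$. The Cauchy--Schwarz
  inequality gives
  \[
    2(\log n)^{-0.11}\leq\frac1{\log n}+\sqrt\beta\,(\log n)^{0.01},
  \]
  and so $\beta\geq(\log n)^{-0.24}$.

  We discard a few of these indices. On the closed unit disc $|A_i|$ is at
  most
  \[
    M_i=1+\sum_\nu\big|(1_\Omega1_{N=\nu})^\flat\big|_{w_i}.
  \]
  By \eqref{eq:levels}, \eqref{eq:low} and Minkowski's inequality, the root
  mean square of the $M_i$ is at most $(\log n)^{0.7}$. So $M_i>\log n$ for
  at most $m(\log n)^{-0.6}$ indices. By (ii), we have
  $\sum_{j\neq i}\gamma_{ij}^2>n^{1.2}$ for at most $n^{0.9}$ indices. This
  leaves a set $I$ of at least $m(\log n)^{-1/4}$ indices $i$ such that
  \[
    A_i(s)\geq\frac1{\log n},\qquad M_i\leq\log n,\qquad
    \sum_{j\neq i}\gamma_{ij}^2\leq n^{1.2}.
  \]
  For $i\in I$, apply Lemma~\ref{lem:lines} to $A_i/\log n$. We obtain
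  $\zeta_i$ with $|\zeta_i|\leq1$ such that $z_i=1-\eps+\eps\zeta_i$
  satisfies
  \begin{equation}\label{eq:signal}
    |A_i(z_i)|\geq(\log n)^{-2/\eps}
    =\exp\big(-2\sqrt{\log n}\,\log\log n\big)\geq n^{-0.01}.
  \end{equation}

  \emph{A sample detects the correlation.} Form a random set $T$ by
  including each index independently with probability $\eps$, and let
  $N_T=\sum_{j\in T}1_{H_j}$. Fix $i\in I$ and condition on the event
  $i\notin T$. Put
  \[
    h=1_\Omega\,\zeta_i^{N_T},\qquad
    Y=\av{h^\sharp}_{H_i}=\av h_{H_i}-\av{h^\flat}_{H_i}.
  \]
  By independence, $\E h=1_\Omega z_i^{N-1_{H_i}}$. This function differs
  from $1_\Omega z_i^N$ only on $H_i$, and there by at most $2$. So
  \eqref{eq:trivial} gives
  \[
    |\E Y-A_i(z_i)|\leq2y^2/n=2n^{-0.8}.
  \]
  Adding an index $j\neq i$ to $T$, or removing it, changes $h$ only on
  $H_j$, and there by at most $2$. It therefore changes $Y$ by at most
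  $2(\gamma_{ij}+y^2)/n$. By the Efron--Stein inequality,
  \[
    \E|Y-\E Y|^2\leq\sum_{j\neq i}\frac{(\gamma_{ij}+y^2)^2}{n^2}
    \leq2n^{-0.8}+2mn^{-1.6}\leq n^{-1/2}.
  \]
  From \eqref{eq:signal} and Chebyshev's inequality we conclude that
  $|Y|\geq n^{-0.02}$ with conditional probability $1-o(1)$, uniformly in
  $i$. On the other hand, $h=\sum_\nu\zeta_i^\nu1_\Omega1_{N_T=\nu}$, and
  so
  \[
    |Y|\leq\sum_\nu\big|(1_\Omega1_{N_T=\nu})^\sharp\big|_{w_i}.
  \]

  Now drop the conditioning. The events $i\notin T$ and $|T|\leq2\eps m$
  both have probability $1-o(1)$. Thus for each $i\in I$, with probability
  at least $1/2$, the triple $(T,(b_j)_{j\in T},\Omega)$ is a fingerprint,
  $i\notin T$, and $w_i$ is exceptional for it. Hence some fingerprint has
  at least
  \[
    |I|/2\geq\tfrac12m(\log n)^{-1/4}>200\eps m
  \]
  such indices $i$. This contradicts (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b) and (c)}\label{sec:proofbc}

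Write $\dd=\dd(C_n^r,K)$. Given any term $g$ of a sequence, the value
$\chi(g)$ is constant on at least a fraction $1/n$ of the characters not
yet covered. So a sequence of length $m$ is covering as soon as
$n^r(1-1/n)^m<1$. This is the classical greedy argument, and it shows that
$\theta\geq0$. Since $\lambda_n<n-\frac12$ and $r\log n>2$, it also gives
\begin{equation}\label{eq:crude}
  \dd+1\leq rn\log n .
\end{equation}

For the lower bounds, let $B=(R\setminus\{0\})^m$. A sequence
$g_1,\dots,g_m$ in $R^r$ defines a subgroup
\[
  C=\{(g_1\cdot x,\dots,g_m\cdot x):x\in R^r\}\subset R^m,
\]
and every subgroup of $R^m$ with at most $r$ generators arises in this
way. The constants $b\in R^m$ satisfy \eqref{eq:planes} exactly when
$b\notin C+B$. Thus $m\leq\dd$ if and only if $C+B=R^m$ for some subgroup
$C$ with at most $r$ generators.

\begin{lemma}\label{lem:code}
  Let $m\geq1$, and put
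  \[
    r_1=2+\Big\lceil\frac m{\lambda_n\log n}\Big\rceil,\qquad
    r_2=\lceil\log_2(m\log_2n)\rceil .
  \]
  Some subgroup $C\subset R^m$ with $r_1+r_2$ generators satisfies
  $C+B=R^m$.
\end{lemma}

\begin{proof}
  Choose a homomorphism $\phi:R^{r_1}\to R^m$ and a vector $b\in R^m$
  independently and uniformly. Let $Z$ be the number of $x$ with
  $b-\phi(x)\in B$, so that $\E Z=n^{r_1}(1-1/n)^m$.

  Suppose that $x-x'$ has order $n/k$. Then a given coordinate of
  $\phi(x-x')$ is zero with probability $k/n$. So this coordinate is
  nonzero in both $b-\phi(x)$ and $b-\phi(x')$ with probability
  \[
    1-\frac2n+\frac k{n^2}
    =\Big(1-\frac1n\Big)^2\Big(1+\frac{k-1}{(n-1)^2}\Big).
  \]
  The coordinates are independent, and at most $(n/k)^{r_1}$ vectors have
  order $n/k$. Therefore
  \[
    \frac{\E Z^2}{(\E Z)^2}\leq
    \sum_{k\mid n}k^{-r_1}\Big(1+\frac{k-1}{(n-1)^2}\Big)^m .
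  \]
  The function $t\mapsto\log\big(1+(e^t-1)/(n-1)^2\big)$ is convex. It
  vanishes at $t=0$ and equals $1/\lambda_n$ at $t=\log n$. Hence the term
  indexed by $k$ is at most $k^{-r_1+m/(\lambda_n\log n)}\leq k^{-2}$, and
  the sum is less than $2$. It follows that $Z>0$ with probability greater
  than $1/2$. So for some $\phi$, with image $C$, the set
  $U=R^m\setminus(C+B)$ has density less than $1/2$.

  Adjoining a vector $v$ to $C$ replaces $U$ by a subset of $U\cap(U+v)$.
  The average over $v$ of the density of this intersection is the square of
  the density of $U$. After $r_2$ suitable choices of $v$, the density is
  less than $2^{-2^{r_2}}\leq n^{-m}$, and so the set is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Apply the lemma with $m=\dd+1$. We must have $r\leq r_1+r_2-1$, and hence
  \[
    r\leq\frac{\dd+1}{\lambda_n\log n}+\log_2\big((\dd+1)\log_2n\big)+3 .
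  \]
  Since $\lambda_n\log n\geq1$, the first term on the right is at most
  $r-\theta+1$. By \eqref{eq:crude}, the second is at most
  $1+\log_2(rn\log^2n)$. This gives the stated bound on $\theta$.
\end{proof}

For prime $n$ the $r_2$ extra generators can be avoided. A subset of
$\F_p^m$ is a \emph{Kakeya set of rank $r$} if it contains a translate of
every $r$-dimensional subspace.

\begin{theorem}[Kopparty--Lev--Saraf--Sudan {\cite[Theorem~1]{klss}}]
  \label{thm:klss}
  If $m\geq r\geq1$, then a Kakeya set of rank $r$ in $\F_p^m$ has at least
  $\big(1+(p-1)p^{-r}\big)^{-m}p^m$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  Let $n=p$ be prime and $m=\dd+1$, so that $m>r(p-1)\geq r$. Every
  $r$-dimensional subspace $C$ of $\F_p^m$ satisfies $C+B\neq\F_p^m$, and
  hence has a translate disjoint from $B$. In other words, the complement
  of $B$ is a Kakeya set of rank $r$. By Theorem~\ref{thm:klss} and
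  Bernoulli's inequality,
  \[
    1-\Big(1-\frac1p\Big)^m\geq\big(1+(p-1)p^{-r}\big)^{-m}
    \geq1-m(p-1)p^{-r}.
  \]
  Therefore $(1-1/p)^{\dd}\leq(\dd+1)p^{1-r}$. By the definition of
  $\theta$, the left side equals $p^{\theta-r}$. Using \eqref{eq:crude}, we
  obtain $p^\theta\leq rp^2\log p$, and taking logarithms completes the
  proof.
\end{proof}

\end{document}
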